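\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[On the Ozawa--Popa dichotomy]{On the Ozawa--Popa dichotomy\\
for crossed products by free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{corintro}{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Nor}{{\mathcal N}}
\newcommand{\Zt}{{\mathcal Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\ip}[1]{\langle#1\rangle}
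\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Lim}{Lim}
\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozawa and Popa that an amenable
subalgebra of $M=Q\rtimes\F_r$ either embeds into $Q$ inside $M$, or has
a normalizer which is amenable relative to $Q$. No approximation
property of $M$ is assumed, so we obtain the theorem in the stronger
form due to Popa and Vaes. The proof uses no malleable deformation, no
finite rank approximation and no exactness. It rests on one explicit
extension of Haagerup's multipliers to the basic construction.
\end{abstract}
\maketitle

\section{Introduction}

A well known theorem of Voiculescu \cite{voiculescu} says that the free
group factors $L(\F_r)$, $2\le r\le\infty$, have no Cartan subalgebra.
Here a \emph{Cartan subalgebra} of a finite von Neumann algebra $M$ is a
maximal abelian subalgebra $P$ for which the \emph{normalizer}
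$\Nor_M(P)=\{u\in\U(M):uPu^*=P\}$ generates $M$. Ozawa
\cite{ozawa:solid} later showed that diffuse subalgebras of $L(\F_r)$
have amenable relative commutants. In \cite{op}, Ozawa and Popa derived
both facts, together with a uniqueness theorem for Cartan subalgebras,
from a single dichotomy. Our purpose is to give a short proof of that
dichotomy, in the following form.

\begin{thm*}
Let $\F_r\curvearrowright Q$, $2\le r\le\infty$, be a trace-preserving
action on a finite von Neumann algebra, and put $M=Q\rtimes\F_r$. Let
$P\subset M$ be a von Neumann subalgebra which is amenable, or merely
amenable relative to $Q$. Then either $\Nor_M(P)''$ is amenable relative
to $Q$ inside $M$, or $P$ embeds into $Q$ inside $M$.
\end{thm*}

The two alternatives are defined in Sections \ref{sec:relamen} and
\ref{sec:embed}. In \cite{op} it is assumed in addition that $M$ has the
complete metric approximation property. That assumption was removed by
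Popa and Vaes \cite[Theorem 1.6]{pv:free}, so only the proof is new here.
We also recover the version for products of free groups,
\cite[Theorem 4.1]{op}, as Corollary \ref{cor:product}. The two best
known applications come from taking $Q=\C$ and $Q=L^\infty(X)$.

\begin{corintro}[\cite{op}]\label{cor:solid}
If $P\subset L(\F_r)$ is diffuse and amenable, then
$\Nor_{L(\F_r)}(P)''$ is amenable.
\end{corintro}

\begin{corintro}[\cite{op} for profinite actions, \cite{pv:free} in
general]\label{cor:cartan}
If $\F_r\curvearrowright X$ is free, ergodic and probability measure
preserving, then every Cartan subalgebra of $L^\infty(X)\rtimes\F_r$ is
unitarily conjugate to $L^\infty(X)$.
\end{corintro}

The proof in \cite{op} has two parts. Finite rank completely bounded
approximations of the identity are first used to produce vectors which
are almost invariant under $\Nor_M(P)$; this is \emph{weak compactness}.
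A malleable deformation is then applied to these vectors. Popa and Vaes
\cite{pv:free} reduce to the trivial action, use the weak amenability of
the group to find the vectors in the standard form of an auxiliary
algebra, and apply a Gaussian deformation. In \cite{cs,pv:hyp,bc,bhv},
which cover many other groups and algebras, the second part is based on
biexactness or on the Akemann--Ostrand property, and a further argument
is needed to pass from a dense C$^*$-algebra to $M$. A general framework
for that passage is developed in \cite{dkep,dp}. For $Q=\C$ there is also
a route through random matrices, by way of the Peterson--Thom conjecture
\cite{hayes,hjke}.

Our proof keeps the division into two parts, but the same elementary
lemma drives both. Let $\phi_t(au_g)=t^{|g|}au_g$, $0<t<1$, be Haagerup's
multipliers on $M$ \cite{haagerup:map}. A telescoping sum on the Cayley
tree extends $\phi_t$ to a unital completely positive map $\Theta_t$ on
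the basic construction $\ip{M,e_Q}$. This map has exponentially small
tails, and its range commutes with the right action of $\F_r$ modulo
terms that vanish at infinity.

In the first part, the tail estimate shows that the state
$x\otimes b^{\op}\mapsto\tau(\phi_t(x)b)$ on $M\otimes_{\max}P^{\op}$ is
absolutely continuous with respect to the same state at $t=0$. We can
therefore take square roots of these states directly. They are positive,
have the right marginals and are almost invariant from the outset, so
nothing has to be truncated or perturbed. In the limit they give a state
$\Omega$.

In the second part, we check that $\lim_{t\to1}\Omega\circ\Theta_t$ is the
central state required for relative amenability. Since $\Theta_t$
restricts to $\phi_t$ on all of $M$, the Cauchy--Schwarz inequality is
enough to pass from the algebraic crossed product to $M$. There is no
larger algebra to deform and no bimodule to decompose.

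Several ingredients are borrowed. Taking square roots of functionals of
the form $\tau(\phi(x)b)$ is the idea of \cite{op}, and doing so in the
standard form of an auxiliary algebra is the idea of \cite{pv:free}. The
factorization of the kernel $t^{d(g,h)}$ behind $\Theta_t$ is classical
\cite{ps,bp}, and underlies the usual proof that free groups are weakly
amenable. The use of singular central states follows \cite{bc}. The maps
$\Theta_t$ are an explicit relative of the maps into the
small-at-infinity boundary in \cite{dp}, and the continuity argument in
Step 2 of Section \ref{sec:main} is an elementary case of an observation
in \cite{dkep}. What we have not seen elsewhere is the absolute
continuity argument of Lemma \ref{lem:normal}, and the use of a single
map for both parts.

Section \ref{sec:prelim} collects the general facts we use and constructs
$\Theta_t$. Sections \ref{sec:compact} and \ref{sec:main} contain the two
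parts of the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite von Neumann algebras}\label{sec:finite}
Finite von Neumann algebras carry a fixed faithful normal tracial state
$\tau$, and $E_P$ is the $\tau$-preserving conditional expectation onto a
subalgebra $P$. We write ``u.c.p.''\ for unital completely positive, and
$\Lim$ for the limit along a fixed ultrafilter on $(0,1)$ converging to
$1$. If $\Psi\colon B\to P$ is a u.c.p.\ map from a C$^*$-algebra to a
finite von Neumann algebra, then $T\otimes b^{\op}\mapsto\tau(\Psi(T)b)$
is a state on $B\otimes_{\max}P^{\op}$.

Let $M=Q\rtimes\G$, with canonical unitaries $u_g$, and let $\rho(x)$
denote right multiplication by $x\in M$ on $L^2(M)$. The \emph{basic
construction} $\BB=\ip{M,e_Q}=\rho(Q)'$ has a faithful normal semifinite
trace with $\Tr(xe_Qy)=\tau(xy)$. The decomposition
$L^2(M)=\bigoplus_gu_gL^2(Q)$ identifies $\BB$ with
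$\B(\ell^2(\G))\vt Q$. The projections $p_g=u_ge_Qu_g^*$ commute with $Q$,
add up to $1$, and generate a copy of $\ell^\infty(\G)$ in $\BB$. One has
\begin{equation}\label{eq:corner}
p_g\BB p_g=Qp_g,\qquad p_gxp_g=p_gE_Q(x)\quad(x\in M).
\end{equation}
We put $p_F=\sum_{g\in F}p_g$ for $F\subset\G$. Finally,
$\gamma_h=\Ad\rho(u_h)$ is a $\Tr$-preserving automorphism of $\BB$ which
fixes $M$ pointwise and sends $p_g$ to $p_{gh}$.

\subsection{Relative amenability}\label{sec:relamen}
Let $N\subset M$ be a von Neumann subalgebra. A functional $\p$ on $\BB$
is \emph{$N$-central} if $\p(xT)=\p(Tx)$ for $x\in N$ and $T\in\BB$. As in
\cite{op}, $N$ is \emph{amenable relative to $Q$ inside $M$}, written
$N\lessdot_MQ$, if there is an $N$-central state $\p$ on $\BB$ with
$\p|_M=\tau$. Equivalently, $E_N$ extends to a u.c.p.\ map
$\Phi\colon\BB\to N$; the two are related by $\tau(\Phi(T)x)=\p(Tx)$ for
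$x\in N$. Such an extension exists whenever $N$ is amenable, i.e.\
injective. For a projection $z\in N'\cap M$, we write $Nz\lessdot_MQ$ if
there is an $N$-central positive functional on $\BB$ whose restriction to
$M$ is $\tau(z\,\cdot\,)$.

\subsection{Intertwining subalgebras}\label{sec:embed}
By Popa's theorem \cite[Theorem 2.1 and Corollary 2.3]{popa:strong}, the
following conditions on $P\subset M$ are equivalent.
\begin{itemize}
\item $P'\cap\BB$ contains a non-zero projection of finite trace.
\item No net $(v_i)$ in $\U(P)$ satisfies $\|E_Q(xv_iy)\|_2\to0$ for all
$x,y\in M$.
\end{itemize}
When they hold, \emph{$P$ embeds into $Q$ inside $M$}, written
$P\preceq_MQ$. The proof of the Theorem uses only the first condition.

\subsection{Standard forms}\label{sec:standard}
Every von Neumann algebra $\MM$ has a standard form $(\hh,J,\hh_+)$; see
\cite{haagerup:std} or \cite[Section IX.1]{takesaki}. Here $J\MM J=\MM'$,
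the conjugation $J$ fixes $\hh_+$ pointwise, and each $\omega\in\MM_*^+$
is the vector functional of a unique $\omega^{1/2}\in\hh_+$. These vectors
satisfy
\begin{equation}\label{eq:ps}
\|\omega_1^{1/2}-\omega_2^{1/2}\|^2\le\|\omega_1-\omega_2\|.
\end{equation}
Each automorphism $\theta$ of $\MM$ is implemented by a unitary $U_\theta$
with $U_\theta\omega^{1/2}=(\omega\circ\theta^{-1})^{1/2}$, and
$U_{\Ad w}=wJwJ$ for $w\in\U(\MM)$.

Suppose that $\MM=D\rtimes\G$, with canonical expectation
$E\colon\MM\to D$. Then $\omega^{1/2}\mapsto(\omega\circ E)^{1/2}$ embeds
the standard Hilbert space $L^2(D)$ into $\hh$ as a $D$-submodule, and
\begin{equation}\label{eq:graded}
\hh=\bigoplus_{g\in\G}u_gL^2(D);
\end{equation}
see \cite{haagerup:dual} or \cite[Section X.1]{takesaki}. Let $e$ be the
projection onto $L^2(D)$. Its range is spanned by the vectors
$(\omega\circ E)^{1/2}$. Hence $e$ commutes with $J$, and with $U_\theta$
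whenever $\theta\circ E=E\circ\theta$.

\subsection{Haagerup's multipliers}\label{sec:tree}
From now on $\G=\F_r$, with free generators $a_1,a_2,\ldots$, and
$M=Q\rtimes\G$. Let $|g|$ be the word length in which $a_n^{\pm1}$ has
length $n$. With these weights the balls $B_R=\{g:|g|\le R\}$ are finite
even if $r=\infty$.

\begin{lem}\label{lem:tree}
For $0<t<1$, there is a normal u.c.p.\ map $\Theta_t\colon\BB\to\BB$ with
the following properties.
\begin{enumerate}
\item $\Theta_t(au_g)=t^{|g|}au_g$ for $a\in Q$ and $g\in\G$.
\item $\|\Theta_t(1-p_{B_R})\|\le t^{2R}$ for $R\geq0$.
\item For $T\in\BB$ and $h\in\G$, the difference
$\gamma_h(\Theta_t(T))-\Theta_t(T)$ is a finite sum of elements $fS$ with
$f\in c_0(\G)$ and $S\in\BB$.
\end{enumerate}
\end{lem}

\begin{proof}
Join $g$ to $a_ng$ by an edge of length $n$. This makes $\G$ a tree with
path metric $d(g,h)=|gh^{-1}|$, on which right translations are
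isometries. Fix a root $o\in\G$. For $k\neq o$, let $k'$ be the neighbor of
$k$ on the geodesic $[o,k]$ and put $\alpha_k=(1-t^{2d(k,k')})^{1/2}$. Put
$\alpha_o=1$. Define $f_k^o\in c_0(\G)$ by
\[
f_k^o(g)=\begin{cases}
\alpha_k\,t^{d(g,k)}&\text{if }k\in[o,g],\\
0&\text{otherwise.}
\end{cases}
\]
For $k\in[o,g]\setminus\{o\}$ we have
$f_k^o(g)^2=t^{2d(g,k)}-t^{2d(g,k')}$. By telescoping,
\begin{equation}\label{eq:telescope}
\sum_{k\in[o,m]}f_k^o(g)^2=t^{2d(g,m)}\qquad(m\in[o,g]).
\end{equation}
Given $g,h\in\G$, write $[o,g]\cap[o,h]=[o,m]$. For $k$ in this segment,
$f_k^o(g)f_k^o(h)=t^{d(g,h)}f_k^o(m)^2$. So \eqref{eq:telescope} gives
\begin{equation}\label{eq:kernel}
\sum_{k\in\G}f_k^o(g)f_k^o(h)=t^{d(g,h)}.
\end{equation}
In particular $\sum_k(f_k^o)^2=1$, and
\[
\Theta_t^o(T)=\sum_{k\in\G}f_k^o\,\gamma_k(T)\,f_k^o
\]
is a normal u.c.p.\ map on $\BB$. Let $\Theta_t=\Theta_t^1$ and
$f_k=f_k^1$, the root being the neutral element.

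(1) We have $\Theta_t(au_g)=au_g\sum_kf_k(g\,\cdot\,)f_k$, and the sum is
the constant function $t^{|g|}$ by \eqref{eq:kernel}.

(2) The element $\Theta_t(1-p_{B_R})$ is the function
$g\mapsto\sum_{k:\,d(g,k)>R}f_k(g)^2$. The vertices that contribute, if
there are any, form a segment $[1,m]$ with $d(g,m)>R$. Apply
\eqref{eq:telescope}.

(3) Since $\gamma_h(f_k)=f_{kh}^h$ and $\gamma_h\circ\gamma_k=\gamma_{kh}$,
we have $\gamma_h\circ\Theta_t=\Theta_t^h$. Moving the root from $1$ to
$h$ does not change $f_k$ unless $k\in[1,h]$. So the sums defining
$\Theta_t^h(T)$ and $\Theta_t(T)$ differ in only finitely many terms.
\end{proof}

By (1) and normality, $\phi_t=\Theta_t|_M$ is a $\tau$-preserving u.c.p.\
map of $M$ into itself which fixes $Q$, and $\|\phi_t(x)-x\|_2\to0$ as
$t\to1$ for every $x\in M$.

\section{Relative weak compactness}\label{sec:compact}

Throughout this section $P\lessdot_MQ$, and $\Phi\colon\BB\to P$ is a
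u.c.p.\ extension of $E_P$. Let $D\subset\B(L^2(M))$ be the von Neumann
algebra generated by $Q$ and $\rho(P)$. It is normalized by each $u_g$. We
consider
\[
\MM=D\rtimes\G
=\bigl((D\otimes1)\cup\{u_g\otimes\lambda_g:g\in\G\}\bigr)''
\subset\B(L^2(M)\otimes\ell^2(\G)),
\]
and identify $M=Q\rtimes\G$ and $\rho(P)\subset D$ with subalgebras of
$\MM$. They commute, and together they generate $\MM$. (If $Q=\C$, then
$\MM$ is just $M\vt P^{\op}$.) For $u\in\Nor_M(P)$, conjugation by
$\rho(u^*)\otimes1$ is an automorphism $\theta_u$ of $\MM$. It fixes $M$
pointwise, sends $\rho(b)$ to $\rho(ubu^*)$ for $b\in P$, and commutes
with $E\colon\MM\to D$.

The map $x\otimes b^{\op}\mapsto x\rho(b)$ is a $*$-homomorphism from
$A=M\otimes_{\max}P^{\op}$ to $\MM$ with ultraweakly dense range. Thus
$\MM$ is a direct summand of $A^{**}$, and $\MM_*$ embeds isometrically
in $A^*$. We call the functionals in $\MM_*\subset A^*$ \emph{normal}.
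They are the ones supported on a certain central projection of $A^{**}$,
which has two consequences. A positive functional dominated by a normal
one is normal. And in any representation of $A$, the vectors with normal
vector functional form a closed subspace.

For $0<t<1$, consider the states on $A$ given by
\[
\mu_t(x\otimes b^{\op})=\tau(\phi_t(x)b),\qquad
\mu_0(x\otimes b^{\op})=\tau(E_Q(x)b).
\]
The state $\mu_0$ is normal, since it is implemented by
$\widehat1\otimes\delta_1$. The next lemma is the only place where the
hypothesis $P\lessdot_MQ$ is used.

\begin{lem}\label{lem:normal}
The state $\mu_t$ is normal for every $0<t<1$.
\end{lem}

\begin{proof}
Let $\xi$ be the GNS vector of the state
$T\otimes b^{\op}\mapsto\tau(\Phi(\Theta_t(T))b)$ on
$\BB\otimes_{\max}P^{\op}$. We write the action of $P^{\op}$ on the right.
The vector $\xi$ implements $\mu_t$ on $A$. By Lemma \ref{lem:tree}(2),
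$\|\xi-p_{B_R}\xi\|\le t^R$, so $\xi=\sum_gp_g\xi$ in norm. By
\eqref{eq:corner}, for $x\in M$ and $b\in P$,
\[
\sum_g\ip{x\,p_g\xi\,b,\,p_g\xi}
=\sum_g\ip{E_Q(x)\,\xi\,b,\,p_g\xi}
=\ip{E_Q(x)\,\xi\,b,\,\xi}=\mu_0(x\otimes b^{\op}).
\]
Hence the vector functional of each $p_g\xi$ on $A$ is dominated by
$\mu_0$, and so is normal. The same is then true of their sum $\xi$.
\end{proof}

Let $(\hh,J,\hh_+)$ be the standard form of $\MM$. By \eqref{eq:graded},
$\hh=\ell^2(\G)\otimes L^2(D)$. So $\BB=\B(\ell^2(\G))\vt Q$ acts
faithfully and normally on $\hh$, extending the action of $M$, with $e_Q$
acting as $e$. We regard $\BB$ as a subalgebra of $\B(\hh)$. The algebras
$\rho(P)$ and $JQJ$ and the unitaries $U_{\theta_u}$ commute with $M$ and
with $e$. Therefore
\begin{equation}\label{eq:commute}
\rho(P),\ JQJ\ \text{and}\ U_{\theta_u}\ \text{commute with }\BB.
\end{equation}
Since $\Ad u_h$ commutes with $E$, the unitary $u_hJu_hJ$ commutes with
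$e$. Thus conjugation by $Ju_h^*J$ fixes $M$ and sends $e$ to $p_h$, that
is,
\begin{equation}\label{eq:right}
Ju_h^*J\,T\,Ju_hJ=\gamma_h(T)\qquad(T\in\BB).
\end{equation}

\begin{prop}\label{prop:state}
There is a state $\Omega$ on $\B(\hh)$ such that
\begin{enumerate}
\item $\Omega(x)=\tau(x)=\Omega(Jx^*J)$ for $x\in M$;
\item $\Omega(v^*Tv)=\Omega(T)$ for $T\in\BB$ and $v\in\U(P)$;
\item $\Omega(u^*Tu)=\Omega(JuJ\,T\,Ju^*J)$ for $T\in\BB$ and
$u\in\Nor_M(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:normal} we may put $\eta_t=\mu_t^{1/2}\in\hh_+$ and
$\Omega=\Lim\ip{\,\cdot\,\eta_t,\eta_t}$. Then (1) holds because
$\mu_t|_M=\tau$ and $J\eta_t=\eta_t$.

For $v\in\U(P)$ we have $\mu_t(v\rho(v^*))=\tau(\phi_t(v)v^*)\to1$, so
$\|v\rho(v^*)\eta_t-\eta_t\|\to0$. Together with \eqref{eq:commute}, this
gives (2).

Let $u\in\Nor_M(P)$. The formula
$\nu_t(x\otimes y^{\op})=\tau(\phi_t(x)y)$ defines a state on
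$M\otimes_{\max}M^{\op}$. Its value at the unitary
$w=u\otimes(u^*)^{\op}$ tends to $1$, so
$\|\nu_t\circ\Ad w-\nu_t\|\to0$. Pulling back to $A$, we get
\[
\|\mu_t\circ\Ad u\circ\theta_u-\mu_t\|\to0.
\]
By \eqref{eq:ps}, the unitary $W=uJuJ\,U_{\theta_u}$ satisfies
$\|W\eta_t-\eta_t\|\to0$. Hence $\Omega$ is $\Ad W$-invariant. Since
$W(u^*Tu)W^*=JuJ\,T\,Ju^*J$ for $T\in\BB$ by \eqref{eq:commute}, we
obtain (3).
\end{proof}

\section{Main Results}\label{sec:main}

We prove the Theorem in a localized form, which takes no more work. The
statement in the introduction is the case $z=1$.

\begin{thm}\label{thm:main}
Let $M=Q\rtimes\F_r$, $P\lessdot_MQ$ and $N=\Nor_M(P)''$. Let
$z\in N'\cap M$ be a projection which majorizes no non-zero projection of
finite trace in $P'\cap\ip{M,e_Q}$. Then $Nz\lessdot_MQ$.
\end{thm}

The localization is what is needed for direct products.

\begin{cor}\label{cor:product}
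Let $\G=\F_{r(1)}\times\cdots\times\F_{r(n)}$ and $M=Q\rtimes\G$. Put
$Q_j=Q\rtimes\G_j$, where $\G_j$ is the product of all factors but the
$j$-th. Suppose that $P\lessdot_MQ$ and $P\not\preceq_MQ$. Then for every
von Neumann subalgebra $N\subset\Nor_M(P)''$, there are projections
$z_1,\ldots,z_n\in\Zt(N'\cap M)$ with sum $1$ such that
$Nz_j\lessdot_MQ_j$ for all $j$.
\end{cor}

This contains \cite[Theorem 4.1]{op}, where $N$ is generated by a subgroup
of $\Nor_M(P)$ acting weakly compactly on $P$. Indeed, the vectors in the
definition of weak compactness give a $P$-central state on $\B(L^2(P))$
extending $\tau$, so $P$ is amenable in that situation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Omega$ from Proposition \ref{prop:state} and replace it with
$\Omega(z\,\cdot\,z)$. Since $z$ commutes with $N$ and $JMJ$, properties
(2) and (3) still hold. Property (1) becomes
\begin{equation}\label{eq:marginals}
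\Omega(x)=\tau(zx),\qquad\Omega(Jx^*xJ)\le\|x\|_2^2\qquad(x\in M).
\end{equation}
We shall show that $\p=\Lim\Omega\circ\Theta_t$ is $N$-central.

\medskip
\noindent\emph{Step 1: $\Omega(fS)=0$ for $f\in c_0(\G)$ and
$S\in\B(\hh)$.}
The normal part of $\Omega|_\BB$ is $\Ad\U(P)$-invariant, by the
uniqueness of the decomposition into normal and singular parts. So it
equals $\Tr(\zeta\,\cdot\,)$, where $\zeta\in L^1(\BB)_+$ commutes with $P$
and is supported under $z$. The spectral projections
$\chi_{(\e,\infty)}(\zeta)$, $\e>0$, have finite trace, and hence vanish by
hypothesis. Thus $\Omega|_\BB$ is singular, and so is the functional
$\Omega(p_g\,\cdot\,p_g)$ on $\BB$. The latter is also normal, because
$p_g\BB p_g=Qp_g$ and $\Omega(ap_g)\le\tau(a)$ for $a\in Q_+$. Hence
$\Omega(p_g)=0$ for all $g$, and the claim follows from the
Cauchy--Schwarz inequality.

\medskip
\noindent\emph{Step 2: $\Omega(u^*Xu)=\Omega(X)$ for $u\in\Nor_M(P)$ and
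$X\in\Theta_t(\BB)$.}
If $y=au_h^*$ with $a\in Q$ and $h\in\G$, then \eqref{eq:commute} and
\eqref{eq:right} give $JyJ\,X=\gamma_h(X)\,JyJ$. By Lemma
\ref{lem:tree}(3) and Step 1,
\[
\Omega(JyJ\,X\,Ju^*J)=\Omega(X\,Jyu^*J).
\]
Both sides are conjugate-linear in $y\in M$. Both are bounded by
$\|X\|\,\|y\|_2$, by Cauchy--Schwarz and \eqref{eq:marginals}. So the
equality holds for all $y\in M$. Take $y=u$ and use Proposition
\ref{prop:state}(3).

\medskip
\noindent\emph{Step 3: conclusion.}
For $x\in M$ we have $\p(x)=\Lim\tau(z\phi_t(x))=\tau(zx)$. Let
$u\in\Nor_M(P)$ and $T\in\BB$. Write
$\Theta_t=V^*\pi(\,\cdot\,)V$ for a Stinespring dilation of
$\Theta_t\colon\BB\to\B(\hh)$, and put $Z=\pi(u)V-Vu$. Then
\begin{align*}
\Theta_t(u^*Tu)-u^*\Theta_t(T)u&=Z^*\pi(Tu)V+u^*V^*\pi(T)Z,\\
Z^*Z&=2-u^*\phi_t(u)-\phi_t(u)^*u\in M.
\end{align*}
By Step 2 and Cauchy--Schwarz,
\[
|\Omega(\Theta_t(u^*Tu))-\Omega(\Theta_t(T))|
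\le2\|T\|\,\tau(Z^*Z)^{1/2},
\]
which tends to $0$ as $t\to1$. Hence $\p(xT)=\p(Tx)$ for all $T\in\BB$ and
all $x$ in the linear span of $\Nor_M(P)$. Both sides are bounded by
$\|x\|_2\|T\|$, so the equality extends to $x\in N$.
\end{proof}

This completes the proof of the Theorem. It remains to deduce the
corollaries.

\begin{proof}[Proof of Corollary \ref{cor:solid}]
Here $Q=\C$ and $\BB=\B(L^2(M))$. A diffuse algebra $P$ commutes with no
non-zero finite rank projection. So the Theorem gives a conditional
expectation from $\B(L^2(M))$ onto $\Nor_M(P)''$, which is therefore
amenable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cartan}]
An $M$-central state on $\BB$ would restrict to a left invariant mean on
$\ell^\infty(\F_r)$, so none exists. By the Theorem, every Cartan
subalgebra of $M$ embeds into $L^\infty(X)$ inside $M$. Two Cartan
subalgebras of a II$_1$ factor, one of which embeds into the other, are
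unitarily conjugate by \cite[Theorem A.1]{popa:betti}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Put $N_1=\Nor_M(P)''$ and $\BB_j=\ip{M,e_{Q_j}}$. We have
$M=Q_j\rtimes\F_{r(j)}$, and $P\lessdot_MQ_j$ because
$\BB_j\subset\ip{M,e_Q}$. The projections of finite trace in
$P'\cap\BB_j$ form a directed set; let $y_j$ be its supremum. This set is
invariant under $\gamma_h$, $h\in\F_{r(j)}$, so $y_j$ commutes with
$\rho(M)$ and lies in $M$. The set is also invariant under
$\Ad\Nor_M(P)$, so $y_j\in N_1'\cap M$. By Theorem \ref{thm:main}, there is
an $N_1$-central positive functional $\p_j$ on $\BB_j$ with
$\p_j|_M=\tau((1-y_j)\,\cdot\,)$.

Since $N_1'\cap M\subset P'\cap M\subset N_1$, the $y_j$ commute. We claim
that their product $y$ is zero. Fix $j$, let $q\in P'\cap\BB_j$ be a
projection of finite trace, and for a finite set $F\subset\F_{r(j)}$ let
$p_F\in\BB_j$ be as in Section \ref{sec:finite}. For $v\in\U(P)$ we have
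$\widehat{yv}=yq\widehat v+vy(y_j-q)\widehat1$. Moreover,
$\|S\widehat v\|^2=\Tr(Sve_{Q_j}v^*S^*)\le\|S\|_{2,\Tr}^2$ for
$S\in\BB_j$. Therefore
\[
\sup_{v\in\U(P)}\|(1-p_F)\widehat{yv}\|
\le\|(1-p_F)yq\|_{2,\Tr}+\|(y_j-q)\widehat1\|.
\]
Given $\e>0$, choose first $q$ and then $F=F_j$ so that the right hand
side is less than $\e$. Doing this for each $j$, we get
\[
\sum_{g\in F_1\times\cdots\times F_n}\|E_Q(yvu_g^*)\|_2^2
\geq\|y\|_2^2-n\e^2\qquad(v\in\U(P)).
\]
Since $P\not\preceq_MQ$, the left hand side tends to $0$ along a net in
$\U(P)$. As $\e$ is arbitrary, $y=0$.

Thus the projections $1-y_j\in N'\cap M$ have supremum $1$. Choose
projections $z_j\in\Zt(N'\cap M)$ with sum $1$, each $z_j$ lying under the
central support of $1-y_j$ in $N'\cap M$. Write $z_j=\sum_iw_iw_i^*$, with
partial isometries $w_i\in N'\cap M$ such that $w_i^*w_i\le1-y_j$. Then
$\sum_i\p_j(w_i^*\,\cdot\,w_i)$ is an $N$-central positive functional on
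$\BB_j$ whose restriction to $M$ is $\tau(z_j\,\cdot\,)$.
\end{proof}

\end{document}
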